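\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Volatility thresholds in mean field games with a major player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
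We study Lipschitz solutions to the master system of mean field games with a major player. Under a joint displacement monotonicity assumption, Meynard proved that they exist when the volatility of the major player exceeds a threshold. His threshold is independent of the horizon if the discount is large or if the Hamiltonian satisfies a sublinear growth condition. We prove that it is always independent of the horizon, with no discount and no growth condition.
We then remove joint monotonicity. Displacement monotonicity of the minor players alone gives a threshold for every horizon, provided that the drift of the major player does not depend on the crowd, or that the major player has a bounded effect on the crowd. For strongly monotone minor players, this threshold is again independent of the horizon if the major player is discounted, confined, or moves on a torus.
Finally, we show that a threshold is necessary: there is a jointly monotone game with quadratic Hamiltonians whose master system blows up for all small volatilities. Two further examples show that the structural conditions of the second result cannot be dropped.
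\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
In a mean field game (MFG) with a major player, a continuum of small agents interacts with one agent whose decisions affect all of them. Such models go back to Huang \cite{Huang}. Closed loop Nash equilibria are described by a system of two master equations, derived by Lasry and Lions \cite{LL}. This system was solved in short time by Cardaliaguet, Cirant and Porretta \cite{CCP}, and with more general volatilities by Mou, Zhang and Zhou \cite{MZZ}.

For long horizons we know of two results. Both require the volatility $\sigma^0$ of the major player to be large. Delarue and Mou \cite{DM} construct classical solutions when the minor players move on the torus and have Lasry--Lions monotone costs. Their threshold is independent of the horizon $T$ if the interaction between the major player and the crowd is integrable in time.

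Meynard \cite{M} works with displacement monotonicity (see also \cite{GMMZ}) and extends the Lipschitz solutions of \cite{BLL} to this setting. He assumes that the minor players and the drift of the major player are \emph{jointly} monotone, a condition which originates in \cite{BM,MB}. He also assumes that, for some $\delta\in[0,1]$, the Hamiltonian $H^0$ of the major player satisfies
\begin{equation}\label{growth}
\Lip_{(q,m)}\big(H^0-z\cdot D_zH^0\big)\le C(1+|z|^\delta).
\end{equation}
He obtains a threshold for each $T$ \cite[Theorem 3.6]{M}. It is independent of $T$ if $\delta<1$ or if the discount rate is large \cite[Theorem 3.8]{M}. For $\delta=1$ without discount, \cite[Example 3.10]{M} indicates that a large monotonicity constant would be required.

This leaves three questions. Are these extra conditions needed for a threshold independent of $T$? Is joint monotonicity needed? It fails already for $H^0=\frac12|z|^2-f^0(q,m)$. And is a threshold needed at all, or does monotonicity suffice for every $\sigma^0>0$? We answer these questions in the framework of \cite{M}.

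\subsection{Setting of the study}
The characteristics of the master system solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_s&=-F(X_s,q_s,U_s,Z_s,m_s)\,ds+\sqrt{2\sigma}\,dB_s,\\
dq_s&=-b(q_s,Z_s,m_s)\,ds+\sqrt{2\sigma^0}\,dW_s,\\
dU_s&=-G(X_s,q_s,U_s,Z_s,m_s)\,ds+d\mathcal N_s,\\
d\varphi_s&=\big(\lambda\varphi_s-L(q_s,Z_s,m_s)\big)ds+\sqrt{2\sigma^0}\,Z_s\cdot dW_s,\\
U_T&=g(X_T,q_T,\mu_T),\qquad \varphi_T=\psi(q_T,\mu_T).
\end{aligned}\right.
\end{equation}
Here $X\in\R^d$ and $U\in\R^d$ are the state and the adjoint variable of a minor player, while $q\in\R^{d^0}$ and $\varphi\in\R$ are the state and the value of the major player. The measures $m_s$ and $\mu_s$ are the conditional laws of $(X_s,U_s)$ and $X_s$ given the common noise $W$. The process $\mathcal N$ is a martingale, $\sigma\ge0$, and $\lambda\ge0$ is a discount rate.

In a game, $b=D_zH^0$ and $L=z\cdot D_zH^0-H^0$, but our existence results do not use this relation. Since the coefficients may depend on the law of $U$, MFGs of controls are included.

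\subsection{Main contributions}
Our first result, Theorem \ref{thmA}, states that \emph{under joint monotonicity there is always a threshold independent of $T$}. It holds for every $\lambda\ge0$, and condition \eqref{growth} is not needed for any $\delta$. The coefficients only have to be Lipschitz, locally in $z$. The terminal monotonicity condition is also weaker than in \cite{M}. Thus this theorem contains both Theorems 3.6 and 3.8 of \cite{M}.

Our second result, Theorem \ref{thmB}, assumes \emph{monotonicity of the minor players only}. It gives a threshold for each $T$ in two cases: when $b$ does not depend on $m$, and when the coefficients of the minor players have bounded oscillation in $q$. If the minor players are strongly monotone and the major player is discounted, confined or periodic, the threshold does not depend on $T$. No decay in time of the interaction is assumed. This does not contain the results of \cite{DM}, whose notion of monotonicity is different.

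Our third result, Theorem \ref{thmC}, shows that \emph{wellposedness for every $\sigma^0>0$ is false}, even under all the assumptions of \cite[Theorem 3.8]{M}. For the family of games used there, the optimal threshold is exactly proportional to the square of the Lipschitz constant of the major player's cost (Corollary \ref{corD}). The same theorem shows that neither of the two structural alternatives in Theorem \ref{thmB} can be removed.

As in \cite{DM,M}, a large volatility makes differences of $Z$ small. The new point is the bound on $Z$ itself. We truncate $z$ at a level $M$, so that the system becomes a bounded perturbation of the system with $z=0$. At large scales in $q$, the value of the major player then has a slope $M_0$ which does not depend on $M$. A large noise transfers this slope to small scales, and the truncation is inactive for $M=M_0+1$.

\subsection{Organization of the paper}
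Section \ref{sec2} recalls the notion of solution and proves the estimates which do not use monotonicity. Section \ref{sec3} contains the existence theorems and their application to games. Section \ref{sec4} is devoted to the counterexamples.

\subsection{Notation}
\begin{itemize}
\item[-] We work on $\Omega^0\times\Omega^1$. The space $(\Omega^0,\mathbb P^0)$ is the Wiener space of $W$, with filtration $(\cF^0_t)$. The filtration of $\Omega^1$ is generated by $B$ and an independent atomless $\sigma$-field $\cF^1_0$. The augmented product filtration is $(\cF_t)$, and $\E^1$ is the expectation over $\Omega^1$.
\item[-] We set $\cH=L^2(\Omega^1;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. A random variable $X$ on the product space is viewed as an $\cH$-valued random variable on $\Omega^0$. Hence $\|X\|$ and the law $\cL(X)$ are random.
\item[-] Spaces of measures carry the distance $\mathcal W_2$. A function and its lift have the same name. For instance, with $\theta=(X,q,U)\in\cH\times\R^{d^0}\times\cH$, we write $F(\theta,z)=F(X,q,U,z,\cL(X,U))$. We set $|\theta|^2=\|X\|^2+|q|^2+\|U\|^2$.
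\item[-] The symbol $\Delta$ denotes the difference between quantities indexed by $1$ and $2$.
\end{itemize}

\section{Lipschitz solutions}\label{sec2}

\subsection{Notion of solution}
The following assumption is always in force.

\begin{hyp}\label{reg}
There is a nondecreasing function $\ell:[0,\infty)\to[1,\infty)$ such that $g,\psi$ are $\ell(0)$-Lipschitz and, for every $M\ge 0$, the functions $F,G,b,L$ are $\ell(M)$-Lipschitz in all their arguments on $\{|z|\le M\}$. Enlarging $\ell$, we assume the same for the lifts.
\end{hyp}

An initial condition $(X_t,q_t)$ is admissible if it is square integrable, $X_t$ is $\cF_t$-measurable and $q_t$ is $\cF^0_t$-measurable. Strong solutions of \eqref{sys} are adapted and square integrable, and $(q,\varphi,Z)$ is adapted to $(\cF^0_t)$. The next definition is \cite[Definition 2.2]{M}, with time running forward.

\begin{definition}
A pair of functions $\cU(t,x,q,\mu)\in\R^d$, $\Phi(t,q,\mu)\in\R$ is a Lipschitz solution on $[t_0,T]$ if it is Lipschitz in $(x,q,\mu)$ uniformly in $t$, and if the following holds for every $t\in[t_0,T]$ and every admissible $(X_t,q_t)$.
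\begin{itemize}
\item[-] System \eqref{sys} has a strong solution on $[t,T]$ such that $Z$ is bounded, $U_s=\cU(s,X_s,q_s,\mu_s)$ and $\varphi_s=\Phi(s,q_s,\mu_s)$. We call it a characteristic.
\item[-] For every $x\in\R^d$, the equations for $(X,U)$ with $(q,Z,m)$ frozen have a solution $(X^x,U^x)$ such that $X^x_t=x$ and $U^x_s=\cU(s,X^x_s,q_s,\mu_s)$.
\end{itemize}
\end{definition}

We take the bound on $Z$ to be uniform in the initial condition, which is no restriction by \cite[Lemma 2.6]{M}. We use the following local theory.

\begin{thm}[{\cite[Lemma 2.6, Theorems 2.8 and 2.11]{M}}]\label{local}
Let $\sigma^0>0$ and let the coefficients be globally Lipschitz.
\begin{itemize}
\item[(i)] Suppose that there is a Lipschitz solution on $[t_0,T]$. Then $|Z|\le\sup_s\Lip_q\Phi(s)$ along characteristics, and these are the only strong solutions with bounded $Z$. In particular, the Lipschitz solution is unique.
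\item[(ii)] Either there is a Lipschitz solution on $[0,T]$, or there are $t_*\in[0,T)$ and a pair which is a Lipschitz solution on $[t,T]$ for all $t>t_*$, with Lipschitz constant unbounded as $t\downarrow t_*$.
\end{itemize}
\end{thm}

This rests on the usual contraction in small time, see \cite[Chapter 5]{CD}. By truncation in $z$, statement (i) also holds under Hypothesis \ref{reg}.

\subsection{Estimates for the truncated system}\label{trunc}
Fix $M>0$ and replace $z$ in $F,G,b,L$ by its projection on the ball of radius $M$. The truncated coefficients are globally $\ell(M)$-Lipschitz, and each of them satisfies
\begin{equation}\label{bdd}
|f(\cdot,z)-f(\cdot,0)|\le M\ell(M).
\end{equation}
Until the end of Subsection \ref{apriori}, we assume that $\sigma^0\ge4$ and that $(\cU,\Phi)$ is a Lipschitz solution of the truncated system on $[t_0,T]$. Let $\Lambda(t)$ be the least constant such that the lifts satisfy
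\[
\max\big(\|\Delta\cU(s)\|,|\Delta\Phi(s)|\big)\le\Lambda(t)\big(\|\Delta X\|+|\Delta q|\big)\qquad\text{for all }s\in[t,T].
\]
We fix a number $\Lambda\ge\max(1,\Lambda(t_0))$.

The proof depends on distinguishing three kinds of constants. Constants $C_0$ depend only on $\ell(0)$ and on the parameters in the hypotheses of Section \ref{sec3}. Constants $C_M$ may also depend on $M$ and $\ell(M)$. Constants $C_\Lambda$ may depend on all of these and on $\Lambda$. Unless stated otherwise, none of them depends on $T,t_0,\sigma$ or $\sigma^0$.

Lifted inequalities only involve joint laws. It is therefore enough to prove them for characteristics which start at time $t$ from a deterministic $q$ and an $\cF^1_0$-measurable $X$. For those, and for $u\in[t,T]$,
\begin{equation}\label{rep}
\cU(t,X,q)=\E\Big[U_u+\int_t^uG_s\,ds\,\Big|\,\cF_0^1\Big],\quad
\Phi(t,X,q)=\E\Big[e^{-\lambda(u-t)}\varphi_u+\int_t^ue^{-\lambda(s-t)}L_s\,ds\Big].
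\end{equation}

\begin{lemma}\label{short}
Any two characteristics on an interval $[t,u]$ of length at most $1$ satisfy
\[
\sup_{s\in[t,u]}\E|\Delta\theta_s|^2+\sigma^0\,\E\int_t^u|\Delta Z_s|^2ds\le C_\Lambda\,\E\big[\|\Delta X_t\|^2+|\Delta q_t|^2\big].
\]
\end{lemma}
\begin{proof}
Let $D_s=\E[\|\Delta X_s\|^2+|\Delta q_s|^2]$ and $I_s=\E\int_t^s|\Delta Z|^2$. Both $\E\|\Delta U_s\|^2$ and $\E|\Delta\varphi_s|^2$ are at most $2\Lambda^2D_s$. Apply It\^o's formula to $|\Delta\varphi|^2$, where the discount has a favorable sign. With Young's inequality, we get
\[
2\sigma^0I_s\le2\Lambda^2D_s+C_\Lambda\int_t^sD+I_s .
\]
The forward equations give $D_s\le D_t+C_\Lambda\int_t^sD+I_s/(4\Lambda^2)$. Inserting the first bound in the second gives $D_s\le2D_t+C_\Lambda\int_t^sD$, and Gronwall's lemma concludes.
\end{proof}

\begin{lemma}\label{cont}
The function $t\mapsto\Lambda(t)$ is continuous on $[t_0,T]$. Moreover, the Lipschitz constant of $(\cU,\Phi)$ in $(x,q,\mu)$ is bounded in terms of $\ell(M)$, $\Lambda$ and $T$.
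\end{lemma}
\begin{proof}
By \eqref{rep} and Lemma \ref{short}, we have $0\le\Lambda(t)-\Lambda(u)\le C_\Lambda\sqrt{u-t}$ for $0\le u-t\le1$. This proves continuity.

Taking optimal couplings shows that $\Phi$ is $\Lambda$-Lipschitz. Next, let $X\sim\mu$, let $E$ be an independent event of probability $\eps$, and set $X^i=x^i1_E+X1_{E^c}$. Restricting the lifted inequality to $E$ gives
\[
|\cU(t,x^1,q,\cL(X^1))-\cU(t,x^2,q,\cL(X^2))|\le\Lambda|x^1-x^2|.
\]
Letting $\eps\to0$, we see that $\cU$ is $\Lambda$-Lipschitz in $x$.

Finally, let $k(t)<\infty$ be the Lipschitz constant of $\cU$ in $(q,\mu)$ over $[t,T]$. Take two characteristics starting at time $t$, put $D=\|\Delta X_t\|+|\Delta q_t|$, and compare the processes $(X^x,U^x)$ issued from the same $x$. Below, $C$ depends on $\ell(M),\Lambda,T$. Iterating Lemma \ref{short} gives
\[
\sup_s\E|\Delta\theta_s|^2+\E\int_t^T|\Delta Z|^2\le CD^2 ,
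\]
and hence $\E|\Delta U^x_s|\le\Lambda\E|\Delta X_s^x|+Ck(s)D$. The forward equation then gives $\E|\Delta X^x_s|\le CD(1+\int_t^Tk)$, and the backward equation gives the same bound for $|\Delta U^x_t|$. Thus $k(t)\le C(1+\int_t^Tk)$, and Gronwall's lemma applies.
\end{proof}

\subsection{Regularization by the common noise}
Let $\Psi$ be the lift of $\cU$ or of $\Phi$. We say that $\Psi(s)$ is \emph{$(a,R)$-Lipschitz} if
\[
\|\Psi(s,X,q)-\Psi(s,X,q')\|\le a|q-q'|+R\qquad\text{for all }X,q,q'.
\]
The least $a$ for which this holds with $R=0$ is denoted by $\Lip_q\Psi(s)$.

The next lemma removes the defect $R$. It uses the reflection coupling of Lindvall and Rogers \cite{LR}, a standard tool for gradient bounds which was applied to control problems and MFGs in \cite{Con,CCDE}. What matters here is that the coefficient of $a$ is $1$.

\begin{lemma}\label{smooth}
Let $0<\eps\le1$ and $t_0\le t\le T-\eps$. If $\Psi(t+\eps)$ is $(a,R)$-Lipschitz, then
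\[
\Lip_q\Psi(t)\le a+\frac{2R}{\sqrt{\sigma^0\eps}}+C_\Lambda\sqrt\eps .
\]
\end{lemma}
\begin{proof}
\step{Step 1: one coupling.} We first prove that
\begin{equation}\label{onestep}
\Psi(t)\ \text{ is }\ \Big(a+\frac R{\sqrt{\sigma^0\eps}}+C_\Lambda\eps,\ C_\Lambda\eps\Big)\text{-Lipschitz}.
\end{equation}
Fix $X$ and $q\ne q'$, and set $e=(q-q')/|q-q'|$. Define a Brownian motion $W'$ as follows. It equals $W$ up to time $t$. Then $dW'=(I-2e\otimes e)dW$ until
\[
D_s=q-q'+\sqrt{2\sigma^0}\,(W_s-W'_s)
\]
vanishes, and $dW'=dW$ afterwards. The process $|D_s|=e\cdot D_s$ is a one dimensional Brownian motion with variance $8\sigma^0$ per unit time, absorbed at $0$. Therefore
\[
\E|D_s|=|q-q'|,\qquad \mathbb P(D_{t+\eps}\neq0)\le\frac{|q-q'|}{\sqrt{\sigma^0\eps}} .
\]

Let $\theta^1$ be the characteristic from $(X,q)$. Let $\theta^2$ be the characteristic from $(X,q')$ composed with the map $W\mapsto W'$. This map preserves $\mathbb P^0$, so \eqref{rep} holds for both. Put $\mathsf d_s=\|\Delta X_s\|+|\Delta q_s-D_s|$. By \eqref{bdd} and the definition of $\Lambda$,
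\[
\|\Delta F_s\|+\|\Delta G_s\|+|\Delta b_s|+|\Delta L_s|\le C_\Lambda(\mathsf d_s+|D_s|+1).
\]
Since $\mathsf d_s\le\int_t^s(\|\Delta F\|+|\Delta b|)$, Gronwall's lemma gives $\E\mathsf d_s\le C_\Lambda\eps(1+|q-q'|)$ for $s\le t+\eps$. At time $u=t+\eps$, we pass through the point $(X^1_u,q^1_u-D_u)$ to get
\[
\|\Psi(u,X^1_u,q^1_u)-\Psi(u,X^2_u,q^2_u)\|\le a|D_u|+R\,1_{\{D_u\ne0\}}+\Lambda\mathsf d_u .
\]
Taking expectations and using \eqref{rep} proves \eqref{onestep}.

\step{Step 2: iteration over scales.} Let $\eps_k=2^{-k}\eps$. We apply \eqref{onestep} successively on the intervals $[t+\eps_k,t+\eps_{k-1}]$. This shows that $\Psi(t+\eps_k)$ is $(a_k,R_k)$-Lipschitz, where $(a_0,R_0)=(a,R)$ and
\[
a_k=a_{k-1}+\frac{R_{k-1}}{\sqrt{\sigma^0\eps_k}}+C_\Lambda\eps_k,\qquad R_k=C_\Lambda\eps_k .
\]
For $k\ge2$ the increment of $a_k$ is at most $C_\Lambda\sqrt{\eps_k}$. Hence $a_k\le a+2R/\sqrt{\sigma^0\eps}+C_\Lambda\sqrt\eps$. One more application, on $[t,t+\eps_k]$, shows that $\Psi(t)$ is $(a_k+C_\Lambda\sqrt{\eps_k},C_\Lambda\eps_k)$-Lipschitz. We let $k\to\infty$.
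\end{proof}

\section{Global wellposedness of Lipschitz solutions}\label{sec3}

\subsection{Monotonicity and stability}
The first assumption is the joint monotonicity of \cite[Hypothesis 3.3]{M}. There, the right hand side of the first inequality is $\beta_0|\Delta\psi|^2$ with $\beta_0>0$.

\begin{hyp}\label{joint}
There are a symmetric matrix $A$ and $\kappa>0$ such that, for all $\theta^1,\theta^2$ and every common value of $z$,
\begin{gather*}
\langle\Delta g,\Delta X\rangle+\tfrac12\Delta q\cdot A\Delta q\ge0,\\
\langle\Delta G,\Delta X\rangle+\langle\Delta F,\Delta U\rangle+A\Delta b\cdot\Delta q\ge\kappa|\Delta\theta|^2 .
\end{gather*}
\end{hyp}

The second assumption requires monotonicity of the minor players only.

\begin{hyp}\label{minor}
There is $\kappa>0$ such that, for all $X^i,U^i\in\cH$ and every common value of $(q,z)$,
\begin{equation}\label{mon}
\langle\Delta g,\Delta X\rangle\ge0,\qquad\langle\Delta G,\Delta X\rangle+\langle\Delta F,\Delta U\rangle\ge\kappa\|\Delta F\|^2 .
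\end{equation}
Moreover, one of the following holds.
\begin{itemize}
\item[(a)] The drift $b$ does not depend on $m$.
\item[(b)] The oscillations in $q$ of $g$, $F|_{z=0}$ and $G|_{z=0}$ are bounded by a constant $K$, uniformly in the other variables.
\end{itemize}
\end{hyp}

To obtain bounds which are uniform in $T$, we will add the following to Hypothesis \ref{minor}.

\begin{hyp}\label{long}
The second inequality in \eqref{mon} holds with right hand side $\kappa(\|\Delta X\|^2+\|\Delta U\|^2)$. Moreover, one of the following holds.
\begin{itemize}
\item[(c)] All coefficients are $\mathbb Z^{d^0}$-periodic in $q$. In this case (b) is automatic.
\item[(d)] There are $K,\rho\ge0$ with $\lambda+\rho>0$ such that, for all $q,q',m$,
\[
\big(b(q,0,m)-b(q',0,m)\big)\cdot(q-q')\ge\rho|q-q'|^2-K|q-q'| .
\]
\end{itemize}
\end{hyp}

These hypotheses are preserved by truncation. Monotonicity will enter only through the next lemma, a weighted version of the classical duality estimate for monotone FBSDEs \cite{PW}.

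\begin{lemma}\label{dich}
Let $\xi,\eta$ be continuous, adapted, square integrable processes on $[t,T]$ with values in the same Euclidean space. Assume that
\[
d\xi=-(\ff+\ff')\,ds,\qquad d\eta=-(\fg+\fg')\,ds+d\mathcal N,\qquad\eta_T=\zeta+\zeta',
\]
for a square integrable martingale $\mathcal N$. Set $e_s=\E[|\xi_s|^2+|\eta_s|^2]$ and $r_s=\E[|\ff_s'|^2+|\fg_s'|^2]$. Suppose that, for some $\gamma,\bar\ell>0$ and almost every $s$,
\[
\E[\ff\cdot\eta+\fg\cdot\xi]\ge\gamma e,\quad \E[|\ff|^2+|\fg|^2]\le\bar\ell^2e,\quad\E[\zeta\cdot\xi_T]\ge0,\quad\E|\zeta|^2\le\bar\ell^2\E|\xi_T|^2 .
\]
Then there is $C=C(\gamma,\bar\ell)$ such that, for all $u\in[t,T]$,
\begin{equation}\label{dicho}
e_u\le C\Big(e^{-\gamma(u-t)}\E|\xi_t|^2+\int_t^Te^{-\gamma|s-u|}r_s\,ds+e^{-\gamma(T-u)}\E|\zeta'|^2\Big).
\end{equation}
If the first assumption is replaced by $\E[\ff\cdot\eta+\fg\cdot\xi]\ge\gamma\E|\ff|^2$, then \eqref{dicho} holds with $C$ depending also on $T$.
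\end{lemma}
\begin{proof}
Fix $u$ and let $P$ be the quantity in parentheses in \eqref{dicho}. Set $w_s=e^{-\gamma|s-u|}$, $S=\sup_s w_se_s$ and $I=\int_t^Twe$. Note that $|w'|\le\gamma w$.

Integrating $w\E|\xi|^2$ forward from $t$ bounds it by $C(P+I)$. The same bound follows for $w_T\E|\eta_T|^2$, and then for $w\E|\eta|^2$ by integrating backward from $T$. Thus $S\le C(P+I)$. Next,
\[
\frac d{ds}\big(w\,\E[\xi\cdot\eta]\big)\le w\Big(\frac\gamma2e-\gamma e+\sqrt{re}\Big)\le w\Big(-\frac\gamma4e+\frac r\gamma\Big).
\]
Since $\E[\xi_T\cdot\eta_T]\ge\E[\xi_T\cdot\zeta']$, integration gives $I\le C(P+\sqrt{PS})$. The two inequalities imply $S\le CP$, and $e_u\le S$.

For the last statement, take $w=1$ and $I=\int_t^T\E|\ff|^2$, and let constants depend on $T$. The forward equation and a backward Gronwall argument give $S\le C(P+I)$. Integrating $\E[\xi\cdot\eta]$ gives $I\le C\sqrt{PS}$, and we conclude in the same way.
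\end{proof}

\subsection{A priori estimates}\label{apriori}
We return to the setting of Subsection \ref{trunc} and put
\[
h=(\sigma^0)^{-1/2}\le\tfrac12 .
\]
We treat three regimes together:
\begin{itemize}
\item[(R1)] Hypothesis \ref{joint} holds.
\item[(R2)] Hypotheses \ref{minor} and \ref{long} hold.
\item[(R3)] Hypothesis \ref{minor} holds, and all constants are allowed to depend on $T$.
\end{itemize}

In (R1) we apply Lemma \ref{dich}, following \cite{BM,M}, to
\begin{equation}\label{double}
\xi=(\Delta X,\Delta q),\qquad\eta=(\Delta U,\tfrac12A\Delta q).
\end{equation}
The pair $(\ff,\fg)$ is then made of the differences of $(F,b)$ and $(G,\frac12Ab)$ \emph{at a common value of $z$}, and $\zeta=\eta_T$. The assumptions of the lemma hold with $\gamma=\kappa/(1+|A|^2)$.

In (R2) and (R3) we apply it with $\xi=\Delta X$ and $\gamma=\kappa$. Then $\ff,\fg,\zeta$ are differences of $F,G,g$ \emph{at a common value of $(q,z)$}. In all regimes, the remaining terms form the errors $\ff',\fg',\zeta'$.

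\begin{lemma}\label{qest}
There is a constant $M_0\ge\ell(0)$ of type $C_0$ such that, for $t\in[t_0,T]$,
\[
\max\big(\Lip_q\cU(t),\Lip_q\Phi(t)\big)\le M_0+C_\Lambda\sqrt h .
\]
In case (b) of Hypothesis \ref{minor}, we also have $\Lip_q\cU(t)\le C_\Lambda\sqrt h$ for $t\le T-h$.
\end{lemma}
\begin{proof}
It suffices to prove the following claim: \emph{$\cU(t)$ and $\Phi(t)$ are $(M_0,C_\Lambda)$-Lipschitz, and in case (b), $\cU(t)$ is $(0,C_\Lambda)$-Lipschitz.} Indeed, for $t\le T-h$ we then apply Lemma \ref{smooth} with $\eps=h$, noting that $1/\sqrt{\sigma^0h}=\sqrt h$. For $T-h<t<T$ we apply it with $\eps=T-t$ and $(a,R)=(\ell(0),0)$.

In case (c), the solution is periodic in $q$ by uniqueness. It is therefore $(0,\Lambda\sqrt{d^0})$-Lipschitz and the claim holds. We now exclude this case.

\step{Step 1: trajectories.} Take the characteristics from $(X,q^1)$ and $(X,q^2)$ at time $t$. We show that, for some $\rho\ge0$ with $\lambda+\rho>0$,
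\begin{equation}\label{macro}
\big(\E|\Delta\theta_u|^2\big)^{1/2}\le C_0e^{-\rho(u-t)}|q^1-q^2|+C_M(1+u-t).
\end{equation}
In each application of Lemma \ref{dich} below, the common value of $z$ is $0$. The constant in \eqref{dicho} is therefore of type $C_0$.

In (R1), we have $r_s\le C_M$ by \eqref{bdd}, and $\zeta'=0$. Thus \eqref{dicho} gives \eqref{macro} with $\rho=\gamma/2$.

In (R2), take $\eta=\Delta U$ and use the common value $(q^1_s,0)$ of $(q,z)$. Decreasing $\rho$ in (d), we may assume $\rho\le\gamma/4$. In case (b), both $r_s$ and $\E|\zeta'|^2$ are at most $C_M$. Since $\xi_t=0$, it follows that
\begin{equation}\label{caseb}
\E\big[\|\Delta X_s\|^2+\|\Delta U_s\|^2\big]\le C_M\qquad\text{in case (b)}.
\end{equation}
So in both cases (a) and (b), the difference $b(q^2_s,0,m^1_s)-b(q^2_s,0,m^2_s)$ is bounded by $C_M$ in $L^2$. By (d) and \eqref{bdd}, the quantity $n_s=(\E|\Delta q_s|^2)^{1/2}$ satisfies $\frac12(n^2)'\le-\rho n^2+C_Mn$. Hence
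\[
n_s\le e^{-\rho(s-t)}|q^1-q^2|+C_M(s-t).
\]
This proves \eqref{macro} in case (b). In case (a), we have $r_s\le C_0n_s^2+C_M$ and $\E|\zeta'|^2\le C_0n_T^2$. We insert the bound on $n$ in \eqref{dicho} and use $2\rho\le\gamma/2$ to get \eqref{macro}.

In (R3), the inequality in (d) holds with $\rho=-\ell(0)$. The same argument gives \eqref{caseb} and $(\E|\Delta\theta_u|^2)^{1/2}\le C_0|q^1-q^2|+C_M$. As constants may depend on $T$, this is \eqref{macro} with $\rho=1$.

Taking $u=t$ in \eqref{macro} and $s=t$ in \eqref{caseb} proves the claim for $\cU$.

\step{Step 2: the value of the major player.} Choose $\tau$ of type $C_\Lambda$ such that $\Lambda e^{-(\lambda+\rho)\tau}\le1$, and let $u=\min(t+\tau,T)$. By \eqref{rep} and \eqref{bdd},
\[
|\Delta\Phi(t)|\le e^{-\lambda(u-t)}\E|\Delta\varphi_u|+\int_t^ue^{-\lambda(s-t)}\big(C_0\E|\Delta\theta_s|+C_M\big)ds .
\]
By \eqref{macro}, the integral is at most $C_0(\lambda+\rho)^{-1}|q^1-q^2|+C_\Lambda$. For the first term, we use $|\Delta\varphi_u|\le C_0|\Delta\theta_T|$ if $u=T$, and $|\Delta\varphi_u|\le2\Lambda|\Delta\theta_u|$ otherwise. By \eqref{macro} and the choice of $\tau$, this term is at most $C_0|q^1-q^2|+C_\Lambda$ in both cases. This proves the claim for $\Phi$.
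\end{proof}

We turn to the regularity in $X$. Without joint monotonicity, two trajectories of the major player may separate exponentially fast. We prevent this by resetting one of them to the other at regular times. This plays the role of the Girsanov transformation in \cite{DM}.

\begin{lemma}\label{xest}
There is a constant $\Lambda_M$ of type $C_M$ such that, if $\sigma^0\ge C_\Lambda$, then for all $t,q,X^1,X^2$,
\[
\max\big(\|\cU(t,X^1,q)-\cU(t,X^2,q)\|,\ |\Phi(t,X^1,q)-\Phi(t,X^2,q)|\big)\le\Lambda_M\|X^1-X^2\| .
\]
\end{lemma}
\begin{proof}
Let $t<T$. Split $[t,T]$ into $n=\max(1,\lfloor(T-t)/h\rfloor)$ intervals $I_k=[t_k,t_{k+1})$ of equal length. This length is at most $2h$, and it is at least $h$ if $n\ge2$. Let $\theta^1$ be the characteristic from $(X^1,q)$.

\step{Step 1: the second trajectory.} We construct $\theta^2$, starting from $(X^2,q)$, and a pair $(\xi,\eta)$ to which Lemma \ref{dich} applies with a constant of type $C_M$. They will satisfy, for $s\in I_k$,
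\begin{equation}\label{err}
\int_{I_k}\big(r+\E|\Delta Z|^2\big)\le C_\Lambda h^2e_{t_k},\qquad \E|\zeta'|^2\le C_\Lambda h^2e_{t_{n-1}},\qquad\E|\Delta\theta_s|^2\le2e_s+C_\Lambda h^2e_{t_k}.
\end{equation}

In (R1), let $\theta^2$ be the characteristic from $(X^2,q)$. Use \eqref{double} with the common value $z=Z^1_s$. Then $r\le C_M\E|\Delta Z|^2$ and $\zeta'=0$. Since $1/\sigma^0=h^2$, \eqref{err} follows from Lemma \ref{short}.

In (R2) and (R3), let $\theta^2$ on $I_k$ be the characteristic starting at time $t_k$ from $(X^2_{t_k},q^1_{t_k})$, where $X^2_{t_k}$ is the position reached on the previous interval. There is no reset at time $T$. Thus $X^2$ is continuous and $\Delta q_{t_k}=0$ for $k<n$. On $I_k$, Lemma \ref{short} gives
\[
\sup_{I_k}\E|\Delta\theta|^2+h^{-2}\int_{I_k}\E|\Delta Z|^2\le C_\Lambda D_k,\qquad D_k:=\E\|\Delta X_{t_k}\|^2 .
\]
As $\Delta q_s=-\int_{t_k}^s\Delta b$, the Cauchy--Schwarz inequality gives $\E\sup_{I_k}|\Delta q|^2\le C_\Lambda h^2D_k$.

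In case (a) we can say more. There $|\Delta b|\le C_M(|\Delta q|+|\Delta Z|)$, so that $\sup_{I_k}|\Delta q|\le C_M\int_{I_k}|\Delta Z|$. Hence $\E\sup_{I_k}|\Delta q|^2\le C_\Lambda h^3D_k$.

For $k\le n-2$, let $J_k$ be the jump of $\Delta U$ at time $t_{k+1}\le T-h$, and set $J_{n-1}=0$. We have $\|J_k\|\le\Lip_q\cU(t_{k+1})\,|\Delta q_{t_{k+1}-}|$. In case (a) we bound the Lipschitz constant by $\Lambda$, and in case (b) by $C_\Lambda\sqrt h$, thanks to Lemma \ref{qest}. In both cases,
\[
\E\|J_k\|^2\le C_\Lambda h^3D_k .
\]
We spread the jumps over the intervals by setting
\[
\xi_s=\Delta X_s,\qquad\eta_s=\Delta U_s+\frac{s-t_k}{t_{k+1}-t_k}\,\E[J_k\mid\cF_s]\quad\text{for }s\in I_k .
\]
Then $\eta$ is continuous and equals $\Delta U$ at the times $t_k$ and $T$. Up to a martingale, $d\eta=(-\Delta G+\E[J_k\mid\cF_s]/(t_{k+1}-t_k))\,ds$. Define
\[
\ff=F(X^1,q^1,U^1,Z^1)-F(X^2,q^1,U^1-\eta,Z^1),\qquad\zeta=g(X^1_T,q_T^1)-g(X^2_T,q^1_T),
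\]
and define $\fg$ as $\ff$, with $G$ in place of $F$. The assumptions of Lemma \ref{dich} hold, and on $I_k$
\[
r_s\le C_M\big(\E|\Delta q_s|^2+\E|\Delta Z_s|^2+h^{-2}\E\|J_k\|^2\big),\qquad\E|\zeta'|^2\le C_0\E|\Delta q_T|^2 .
\]
Since $D_k\le e_{t_k}$, this proves \eqref{err}.

\step{Step 2: absorption of the errors.} Let $S=\sup_se^{\gamma(s-t)/2}e_s$, which is finite. By \eqref{dicho} and \eqref{err},
\[
e^{\gamma(u-t)/2}e_u\le C_M\|X^1-X^2\|^2+C_\Lambda h^2S\sum_{k<n}e^{-\gamma|t_k-u|/2}\le C_M\|X^1-X^2\|^2+C_\Lambda hS .
\]
For $\sigma^0\ge C_\Lambda$ we obtain $S\le C_M\|X^1-X^2\|^2$. Since $\|\Delta U_t\|^2\le e_t\le S$, this is the estimate for $\cU$.

\step{Step 3: the value of the major player.} By Lemma \ref{qest}, we may assume $\Lip_q\Phi\le M_0+1$. The jump of $\Delta\varphi$ at time $t_{k+1}$, if any, is then at most $(M_0+1)\int_{I_k}|\Delta b|$. On each interval, the equation for $\varphi$ gives $\E|\Delta\varphi_{t_k}|\le\E|\Delta\varphi_{t_{k+1}-}|+\int_{I_k}\E|\Delta L|$. Summing over $k$, we get
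\[
|\Delta\varphi_t|\le C_0\E|\Delta\theta_T|+C_M\int_t^T\E\big[|\Delta\theta_s|+|\Delta Z_s|\big]ds .
\]
By \eqref{err}, we have $\int_{I_k}\E|\Delta Z|\le C_\Lambda h^{3/2}\sqrt{e_{t_k}}$. Together with $e_s\le Se^{-\gamma(s-t)/2}$, this bounds the right hand side by $C_M(1+C_\Lambda\sqrt h)\sqrt S$. The claim follows for $\sigma^0\ge C_\Lambda$.
\end{proof}

\subsection{Existence above a threshold}
We can now prove the two existence theorems.

\begin{thm}\label{thmA}
Assume Hypotheses \ref{reg} and \ref{joint}. There is $\sigma^0_*<\infty$, depending only on $\ell$, $\kappa$ and $|A|$, such that for all $\sigma^0\ge\sigma^0_*$, $T>0$, $\lambda\ge0$ and $\sigma\ge0$, system \eqref{sys} has a unique Lipschitz solution on $[0,T]$. The Lipschitz constant of its lift is bounded in terms of $\ell,\kappa,|A|$ only.
\end{thm}

\begin{thm}\label{thmB}
Assume Hypotheses \ref{reg} and \ref{minor}.
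\begin{itemize}
\item[(i)] For every $T>0$ there is $\sigma^0_T<\infty$ such that, for all $\sigma^0\ge\sigma^0_T$ and $\sigma\ge0$, system \eqref{sys} has a unique Lipschitz solution on $[0,T]$.
\item[(ii)] If Hypothesis \ref{long} also holds, then $\sigma^0_T$ and the Lipschitz constant of the lifted solution are bounded independently of $T$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The three statements correspond to the regimes (R1), (R3) and (R2). We choose, in this order,
\[
M=M_0+1,\qquad\Lambda_*=\max(\Lambda_M,M),\qquad\Lambda=2\Lambda_* .
\]
This is possible because $M_0$ does not depend on $M$ or $\Lambda$, and $\Lambda_M$ does not depend on $\Lambda$. We then choose the threshold, at least $4$, so large that Lemma \ref{xest} applies and $C_\Lambda\sqrt h\le1$ in Lemma \ref{qest}. In (R1) we have $\lambda+\rho\ge\gamma/2$, so no constant depends on $\lambda$.

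Let $(\cU,\Phi)$ be the solution of the truncated system given by Theorem \ref{local}(ii). It is defined on an interval $\mathcal I$ equal to $[0,T]$ or $(t_*,T]$. If $t\in\mathcal I$ and $\Lambda(t)\le2\Lambda_*$, then Lemmas \ref{qest} and \ref{xest}, applied with $t_0=t$, give $\Lambda(t)\le\Lambda_*$. Now $\Lambda(T)\le\ell(0)\le\Lambda_*$, and $\Lambda(\cdot)$ is continuous on $\mathcal I$ by Lemma \ref{cont}. Hence $\Lambda(t)\le\Lambda_*$ on all of $\mathcal I$. The second part of Lemma \ref{cont} excludes blow-up, so $\mathcal I=[0,T]$.

Finally, $\Lip_q\Phi\le M$ by Lemma \ref{qest}, so $|Z|\le M$ along characteristics by Theorem \ref{local}(i). The truncation is inactive, and $(\cU,\Phi)$ solves the original system. Uniqueness is given by Theorem \ref{local}(i).
\end{proof}

\begin{remark}
The constant $M_0$ only involves $g$, $\psi$ and the coefficients at $z=0$. The monotonicity assumptions are therefore needed only for $|z|\le M_0+1$.
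\end{remark}

\subsection{Application to mean field games}
In a game, $F$ is the control of a minor player, while $G$ and $U$ are the gradients of its Lagrangian in the state and in the control. So \eqref{mon} is the usual displacement monotonicity of the costs, with the state of the major player frozen. Under the assumptions on the Lagrangians in \cite[Theorem 2.25]{M}, that theorem turns a Lipschitz solution into a closed loop Nash equilibrium.

\begin{example}
Let the minor players have running cost $\frac12|\alpha|^2+f(x,q,\mu)$ and terminal cost $f_T(x,q,\mu)$. Assume that $\nabla_xf$ and $\nabla_xf_T$ are Lipschitz, with lifts that are monotone for each $q$. Let
\[
H^0=\tfrac12|z|^2-f^0(q,\mu),
\]
where $f^0$ and $\psi$ are Lipschitz. Then $F=u$, $G=\nabla_xf$ and $b=z$, so Hypothesis \ref{minor}(a) holds. Theorem \ref{thmB} gives a threshold for every $T$. If the lift of $\nabla_xf$ is strongly monotone, uniformly in $q$, and if either $\lambda>0$ or the data are periodic in $q$, the threshold is independent of $T$.

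This game is never jointly monotone, as one sees by taking $\Delta X=\Delta U=0$ in Hypothesis \ref{joint}. The same conclusions hold with $c(q)|z|^4$ in place of $\frac12|z|^2$, for $c$ positive, bounded and Lipschitz. If $c$ is not constant, \eqref{growth} then fails for every $\delta\le1$.
\end{example}

\section{Blow-up of Lipschitz solutions}\label{sec4}

\subsection{Three games}
Let $d=1$, $\lambda=0$, $\psi=0$ and $\rho\in\{0,1\}$, and let $q_1$ be the first coordinate of $q$. A minor player follows $dX=-\alpha\,ds+\sqrt{2\sigma}\,dB$. It has running cost $\frac12(\alpha+q_1)^2+\frac12(x+\rho q_1)^2$ and terminal cost $\frac12(x+q_1)^2$. Thus
\[
F=u-q_1,\qquad G=x+\rho q_1,\qquad g=x+q_1,
\]
and the minor players are strongly monotone. Let $\bar\mu$ be the mean of $\mu$ and let $N>0$. For the major player we take $b=D_zH^0$ and $L=z\cdot D_zH^0-H^0$, with one of three convex Hamiltonians:
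\begin{align*}
\text{(I)}&& d^0&=1,\ \rho=1,& H^0&=qz+\tfrac12z^2-N\sin(\bar\mu)\tanh(q),\\
\text{(II)}&& d^0&=2,\ \rho=0,& H^0&=\tfrac14(1+|z|^2)^2-q_2-\sin(\bar\mu)\tanh(q_1),\\
\text{(III)}&& d^0&=1,\ \rho=1,& H^0&=(q+2\bar\mu)z+\tfrac12z^2 .
\end{align*}

All three games satisfy Hypothesis \ref{reg}. Game (I) satisfies Hypothesis \ref{joint} with $A=2$ and $\kappa=\frac12$, because
\[
\|\Delta X\|^2+\|\Delta U\|^2+\Delta q\,\E^1[\Delta X-\Delta U]+2|\Delta q|^2\ge\tfrac12|\Delta\theta|^2
\]
and $\|\Delta X\|^2+\Delta q\,\E^1\Delta X+|\Delta q|^2\ge0$. It also satisfies \eqref{growth} with $\delta=0$, and $\psi=0$. So it falls under \cite[Theorem 3.8]{M}. Game (II) satisfies Hypotheses \ref{minor} and \ref{long}, except for the inequality $\lambda+\rho>0$. Game (III) satisfies them except for the alternative (a) or (b).

\subsection{A Riccati system}
In games (I) and (II), the set $\{\bar\mu=0\}$ is invariant. We will show that the derivative of the solution across this set solves a Riccati system which blows up. Set $k=1$ in game (I). Set $k(\tau)=1+\tau^2$ and $N=1$ in game (II). For $\tau\ge0$ and $q\in\R$, consider
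\begin{equation}\label{ric}
\left\{\begin{aligned}
v_\tau+\rho qv_q-\sigma^0v_{qq}&=1-v^2-k(\tau)w_q,&v(0)&=1,\\
w_\tau+\rho qw_q-\sigma^0w_{qq}&=N\tanh q-vw,&w(0)&=0 .
\end{aligned}\right.
\end{equation}

The linear part generates the heat or the Ornstein--Uhlenbeck semigroup $P_\tau$. It satisfies $\|\partial_qP_\tau f\|_\infty\le C\tau^{-1/2}\|f\|_\infty$ and $\partial_qP_\tau f=e^{-\rho\tau}P_\tau f'$. By Duhamel's formula and a contraction argument, \eqref{ric} has a unique smooth solution on a maximal interval $[0,\tau_*)$. This solution and its $q$-derivatives are bounded on compact time intervals. The singular Gronwall lemma shows that it can be continued as long as $v$ and $w$ stay bounded. By uniqueness, $v$ is even and $w$ is odd in $q$. The maximum principle on the half line then gives $w>0$ for $q>0$ and $\tau>0$.

\begin{lemma}\label{lin}
If game (I) or (II) has a Lipschitz solution on $[0,T]$, then $\tau_*>T$.
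\end{lemma}
\begin{proof}
\step{Step 1: reduction to the means.} Along a characteristic, write $\tau=T-s$, $x_s=\E^1X_s$ and $y_s=\E^1U_s-q_{1,s}$. In game (I), let $(\tilde\varphi,\tilde Z)=(\varphi,Z)$. In game (II), let
\[
\tilde\varphi_s=\varphi_s-\tau q_{2,s}+\frac14\int_0^\tau(1+r^2)^2dr,\qquad\tilde Z_s=Z_s-(0,\tau).
\]
Recall that $Z$ is bounded. A Taylor expansion in $z$ gives, in both games,
\begin{align*}
dx&=-y\,ds,\qquad dq_1=-\big(\rho q_1+k\tilde Z_1+O(|\tilde Z|^2)\big)ds+\sqrt{2\sigma^0}\,dW_1,\\
dy&=\big(-x+k\tilde Z_1+O(|\tilde Z|^2)\big)ds+d(\text{martingale}),\qquad y_T=x_T,\\
d\tilde\varphi&=-\big(N\sin x\tanh q_1+O(|\tilde Z|^2)\big)ds+\sqrt{2\sigma^0}\,\tilde Z\cdot dW,\qquad\tilde\varphi_T=0 .
\end{align*}

If the initial condition is centered, we obtain a solution of \eqref{sys} by taking $dX=-X\,ds+\sqrt{2\sigma}\,dB$, $U=X+q_1$, $\tilde\varphi=0$ and $\tilde Z=0$. By Theorem \ref{local}(i), it is the characteristic, and it has $y=\tilde\varphi=0$. Let $\Lambda$ be the Lipschitz constant of the lifted solution. Comparing $X_s$ with $X_s-x_s$, we deduce that along every characteristic
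\begin{equation}\label{small}
|y_s|\le\Lambda|x_s|,\qquad|\tilde\varphi_s|\le\Lambda|x_s| .
\end{equation}

\step{Step 2: comparison with \eqref{ric}.} Let $\tau_1<\tau_*$ with $\tau_1\le T$. Start at time $t=T-\tau_1$ from a point $q$ and from the constant $X_t=\eps\in(0,1)$. By \eqref{small}, $|x_s|\le\eps e^{\Lambda T}$. With $v$ and $w$ evaluated at $(T-s,q_{1,s})$, set
\[
\hat y=y-xv,\qquad\hat\varphi=\tilde\varphi-xw,\qquad\hat Z=\tilde Z-xw_q\,e_1,
\]
where $e_1$ is the first basis vector. It\^o's formula and \eqref{ric} give
\[
d\hat y=(v\hat y+k\hat Z_1+\mathcal E_1)\,ds+d(\text{martingale}),\qquad d\hat\varphi=(w\hat y+\mathcal E_2)\,ds+\sqrt{2\sigma^0}\,\hat Z\cdot dW,
\]
with zero terminal values. The errors satisfy
\[
|\mathcal E_1|+|\mathcal E_2|\le C\big(|\tilde Z|^2+|x||\tilde Z|+|x|^3\big)\le C\big(|\hat Z|+\eps^2\big),
\]
where $C$ does not depend on $\eps$. It\^o's formula for $|\hat y|^2+|\hat\varphi|^2$ and Gronwall's lemma yield $|\hat y_t|+|\hat\varphi_t|\le C\eps^2$. We use \eqref{small}, divide by $\eps$ and let $\eps\to0$. This gives $|v(\tau_1,q_1)|\le\Lambda$ and $|w(\tau_1,q_1)|\le\Lambda$. By the continuation criterion, $\tau_*>T$.
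\end{proof}

The next lemma uses the test function method, see \cite{MP}, together with a lower bound on $\log w$.

\begin{lemma}\label{blow}
There is a universal constant $C$ such that, if $\tau_0\ge0$ and $\tau_*>\tau_0+1$, then $Nk(\tau_0)\le Ce^{C\sigma^0}$.
\end{lemma}
\begin{proof}
In this proof $c$ and $C$ are universal. Write $s=\tau-\tau_0\in[0,1]$ and
\[
\Xi=s^2(1-s)^2(1-q^2)_+^4 .
\]
Then $|\Xi_\tau|+|(q\Xi)_q|+|\Xi_{qq}|\le C\sqrt\Xi$. By the sign of $w$, we also have $-w\,\Xi_q=|w\,\Xi_q|$. Testing the equation for $v$ against $\Xi$ gives
\[
\iint v^2\,\Xi+\iint k|w\,\Xi_q|=\iint\Xi+\iint v\big(\Xi_\tau+\rho(q\Xi)_q+\sigma^0\Xi_{qq}\big).
\]
Since $k$ is nondecreasing, Young's inequality yields
\begin{equation}\label{upper}
\iint v^2\,\Xi+k(\tau_0)\iint|w\,\Xi_q|\le C(1+\sigma^0)^2 .
\end{equation}

Fix $\chi_0\in C_c^\infty(\frac18,\frac14)$ with $\int\chi_0^2=1$, and let $\chi=e^{-\rho s/2}\chi_0(e^{-\rho s}q)$. Then $\int\chi^2dq=1$, the function $\chi$ is supported in $\frac18<q<\frac34$, and $(\chi^2)_\tau+\rho(q\chi^2)_q=0$. For $s\in[\frac14,\frac34]$, set $I=\int\chi^2\log w\,dq$. The transport terms cancel in its derivative, so
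\[
I'=\sigma^0\int\Big(\chi^2\frac{w_q^2}{w^2}-2\chi\chi_q\frac{w_q}w\Big)-\int\chi^2v+N\int\chi^2\frac{\tanh q}w\ \ge\ -\Gamma+cNe^{-I}.
\]
Here $\Gamma=\sigma^0\int\chi_q^2+\int\chi^2|v|$, and we used Jensen's inequality for the last term.

For these values of $s$, both $\Xi$ and $|\Xi_q|$ are at least $c$ on the support of $\chi$. Thus \eqref{upper} gives $\int_{1/4}^{3/4}\Gamma\,ds\le C(1+\sigma^0)$. Integrating $(e^I)'\ge-\Gamma e^I+cN$ and using Jensen's inequality again, we find
\[
\int\chi^2w\,dq\ge e^I\ge cNe^{-C(1+\sigma^0)}\qquad\text{for }s\in[\tfrac12,\tfrac34].
\]
Inserting this in the second term of \eqref{upper} proves the lemma.
\end{proof}

\subsection{Necessity of the assumptions}

\begin{thm}\label{thmC}
Let $\sigma\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] There is a universal $N$ such that game (I) has no Lipschitz solution on $[0,T]$, for any $T\ge1$ and any $\sigma^0\in(0,1]$.
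\item[(ii)] For every $\sigma^0>0$, game (II) has no Lipschitz solution on $[0,T]$ when $T$ is large enough.
\item[(iii)] For every $\sigma^0>0$, game (III) has no Lipschitz solution on $[0,T]$ when $T\ge3\pi/4$.
\end{itemize}
\end{thm}
\begin{proof}
Statements (i) and (ii) follow from Lemmas \ref{lin} and \ref{blow}. For (i), take $\tau_0=0$ and $N>Ce^C$. For (ii), take $\tau_0=T-1$ and note that $k(\tau_0)\to\infty$ as $T\to\infty$.

In game (III) we have $L=z^2/2$ and $\psi=0$. Any solution with bounded $Z$ therefore has $\varphi=0$ and $Z=0$, by uniqueness for Lipschitz BSDEs. The functions $\bar x=\E X$ and $\bar y=\E[U-q]$ then satisfy $\bar x'=-\bar y$, $\bar y'=\bar x$ and $\bar y(T)=\bar x(T)$. So $\bar x(s)$ is a multiple of $\cos(s-T+\pi/4)$, which vanishes at $s=T-3\pi/4$. Hence no characteristic starts at that time from a variable with nonzero mean.
\end{proof}

Thus a threshold is needed in Theorems \ref{thmA} and \ref{thmB}. The condition $\lambda+\rho>0$ cannot be dropped from Theorem \ref{thmB}(ii), and the alternative (a) or (b) cannot be dropped from Theorem \ref{thmB}(i). The proof of Theorem \ref{thmC}(i) is unchanged if $\frac12z^2$ is replaced by $\sqrt{1+z^2}-1$, in which case all coefficients are globally Lipschitz.

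\begin{cor}\label{corD}
In game (I), replace $N\sin(\bar\mu)\tanh(q)$ by a general cost $f^0(q,\mu)$. Let $\Sigma(\beta)$ be the infimum of the numbers $\bar\sigma>0$ such that a Lipschitz solution exists for all $\sigma^0\ge\bar\sigma$, all $T>0$, all $\sigma\ge0$ and all $\beta$-Lipschitz $f^0$. Then $\Sigma(\beta)=c_*\beta^2$ for a constant $c_*\in(0,\infty)$.
\end{cor}
\begin{proof}
For $r>0$, multiply $X,q,U,Z$ by $r$ and $\varphi,\sigma,\sigma^0$ by $r^2$. This gives the same game with $f^0$ replaced by $r^2f^0(\cdot/r)$, where measures are dilated accordingly. The Lipschitz constant of the cost is multiplied by $r$, so $\Sigma(r\beta)=r^2\Sigma(\beta)$. Theorem \ref{thmA} gives $c_*<\infty$, and Theorem \ref{thmC}(i) gives $c_*>0$.
\end{proof}

\section{Perspectives}
Two questions are not settled here. First, game (II) has an unbounded cost. We do not know whether the threshold is independent of $T$ for a major player in $\R^{d^0}$ with bounded costs and a coercive Hamiltonian, but with no discount, confinement or periodicity. Second, Theorem \ref{thmC} excludes Lipschitz solutions only. It does not say whether Nash equilibria with less regular feedbacks exist below the threshold.

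\begin{thebibliography}{99}
\bibitem{BLL} C. Bertucci, J.-M. Lasry and P.-L. Lions, \emph{On Lipschitz solutions of mean field games master equations}, arXiv:2302.05218.
\bibitem{BM} C. Bertucci and C. Meynard, \emph{Noise through an additional variable for mean field games master equation on finite state space}, arXiv:2402.05635.
\bibitem{CCP} P. Cardaliaguet, M. Cirant and A. Porretta, \emph{Splitting methods and short time existence for the master equations in mean field games}, J. Eur. Math. Soc. 25 (2023), 1823--1918.
\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications II}, Springer, 2018.
\bibitem{CCDE} A. Cecchin, G. Conforti, A. Durmus and K. Eichinger, \emph{The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}, arXiv:2409.09193.
\bibitem{Con} G. Conforti, \emph{Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton Jacobi Bellman equations}, arXiv:2206.04009.
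\bibitem{DM} F. Delarue and C. Mou, \emph{Major-minor mean field games: common noise helps}, arXiv:2501.02627.
\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50 (2022).
\bibitem{Huang} M. Huang, \emph{Large-population LQG games involving a major player: the Nash certainty equivalence principle}, SIAM J. Control Optim. 48 (2010).
\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean-field games with a major player}, C. R. Math. 356 (2018), 886--890.
\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem{M} C. Meynard, \emph{Lipschitz solutions to mean field games with a major player and applications}, arXiv:2603.15204.
\bibitem{MB} C. Meynard and C. Bertucci, \emph{A study of common noise in mean field games}, arXiv:2412.12741.
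\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou, \emph{Local well-posedness of general mean field game master equations}, arXiv:2606.29132.
\bibitem{PW} S. Peng and Z. Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. 37 (1999), 825--843.
\end{thebibliography}
\end{document}
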